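\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\E{\mathcal{E}}\def\LL{\mathbf{L}}
\def\x{\times}\def\but{\setminus}\def\eps{\varepsilon}\def\phi{\varphi}
\def\Ku{\mathrm{K\ddot u}}\def\CC{\mathrm{CC}}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{\v Cech cohomology of Polish spaces and analytic determinacy}
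\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong (co)homology of very simple Polish spaces cannot be computed in ZFC.
\v Cech cohomology was expected to be free of this defect, and we show that it is not.
There is a $G_\delta$ set $X\subset\R^7$, given by an algorithm, such that $H^2(X)=0$ if and only if
every function $\N\to\N$ is majorized by a constructible one.

We also find the exact strength of a weak K\"unneth formula: ``if $X$ is Polish and $H^n(X)=0$, then
$H^n(X\x T)=0$''. For $T=\Q$ it is a theorem of ZFC.
For the Baire space it says that the reals of every $\LL[a]$ are bounded, and for $T=\Q^\N$ that
$\aleph_1$ is inaccessible to reals.
For the hyperspace $K(\Q)$ it is equivalent to analytic determinacy.

The proofs rest on a Vietoris--Begle theorem for certain non-closed maps.
It also yields, in ZFC, that every analytic space has the cohomology of a Polish space, and that
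cohomology isomorphisms of separable metrizable spaces are closed under products.
\end{abstract}

\maketitle

\section{Introduction}

In this paper all spaces are separable and metrizable, all maps are continuous, and $H^n$ denotes
\v Cech cohomology with integer coefficients.
We write $K(X)$ for the hyperspace of nonempty compact subsets of $X$, and $\LL$ for the constructible
universe.

The group $H^n(X)$ is a direct limit over the nerves of $X$.
If one works instead with the inverse system of the groups $H^q(K)$, $K\in K(X)$, and with its derived limits,
one arrives at strong cohomology. Strong homology is obtained dually.

\subsection{Derived limits and set theory}

Marde\v si\'c and Prasolov \cite{MP} and Dow, Simon and Vaughan \cite{DSV} showed that the derived limits
in question depend on the model of set theory, even for countable Polish spaces.
This dependence has since been studied in depth (see \cite{BL}, \cite{BBM}).

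Melikhov \cite{M2} traced it to the neglected topology of the indexing set.
He defined derived limits $\Lim^p$ over partially ordered spaces and constructed, in ZFC, a spectral sequence
\[\Lim^p_{K\in K(X)}H^q(K)\Rightarrow H^{p+q}(X),\tag{1}\]
along with a dual one for Steenrod--Sitnikov homology.
His aim was to ``expel set theory from algebraic topology''.
The underlying expectation, which also motivates fine shape \cite{M1}, is that geometrically meaningful
statements, such as the vanishing of a \v Cech cohomology group, are logically too simple to be undecidable.

For locally compact spaces this is correct; their cohomology groups are even quotients of Polish groups by
Borel subgroups \cite{BLP}.
We show that the expectation fails for Polish spaces, and we measure how much set theory is involved.

\subsection{An undecidable cohomology group}

Our first result is the following (see \S\ref{proofA}).

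\begin{maintheorem}\label{thA}
There is a computable double sequence of rational open boxes $O_{ij}\subset\R^7$ such that ZFC proves
the following about the Polish space $X=\bigcap_i\bigcup_j O_{ij}$:
$\dim X\le 3$, and $H^2(X)=0$ if and only if every function $\N\to\N$ is pointwise majorized by
a constructible function.
\end{maintheorem}

The last condition is true in $\LL$ and becomes false when one Cohen real is added.
So ZFC, if consistent, does not decide whether $X$ carries a nontrivial complex line bundle, and
adding the Continuum Hypothesis does not help.

By the Sitnikov duality (see \cite{M2}), the Steenrod--Sitnikov group $H_4(S^7\but X)$ of the
$\sigma$-compact set $S^7\but X$ is isomorphic to $H^2(X)$, so its vanishing is undecidable too.
The theorems of \cite{M2} are of course unaffected, but the abutment of (1) cannot be computed in ZFC.
Neither can the corrected limits in general: if $X$ is given the trivial order, then $\Lim^2$ of
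the constant posheaf $\Z$ is $H^2(X)$.

\subsection{The K\"unneth formula}

A space built to encode $\LL$ may seem contrived, so we turn to a statement that mentions only classical objects.
Let $T$ be zero-dimensional.
If $X$ is compact, then $H^n(X\x T)$ is the group of locally constant functions $T\to H^n(X)$.
For non-compact spaces such K\"unneth formulas fail (see \cite{Ko}, \cite{Ba}), but one can hope to retain
their weakest consequence:
\[\Ku(T):\qquad\text{if $X$ is Polish, $n\ge 0$ and $H^n(X)=0$, then $H^n(X\x T)=0$.}\]
Informally, if all cocycles on $X$ are coboundaries, then they are so continuously in a parameter $t\in T$.
Our main result is proved in \S\ref{proofB}.

\begin{maintheorem}\label{thB}
(a) $\Ku(\Q)$ is a theorem of ZFC.

(b) $\Ku(\N^\N)$ holds if and only if for every real $a$ the set $\N^\N\cap\LL[a]$ is bounded under
eventual domination.

(c) $\Ku(\Q^\N)$ holds if and only if $\aleph_1^{\LL[a]}<\aleph_1$ for every real $a$.

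(d) $\Ku(K(\Q))$ holds if and only if all analytic games are determined.
In this case $\Ku(T)$ holds for every zero-dimensional $T$.

The equivalences remain true if $\Ku$ is restricted to $n=2$ and to $G_\delta$ subsets of $\R^7$.
\end{maintheorem}

The condition in (b) fails in $\LL$ and follows from $\mathrm{MA}+\neg\mathrm{CH}$.
That in (c) is equiconsistent with an inaccessible cardinal.
That in (d) follows from a measurable cardinal and is equivalent to the existence of $a^\sharp$ for
every real $a$ (see \cite{Je}).

\subsection{Two theorems of ZFC}

The dependence on set theory disappears if the lower cohomology groups vanish as well.
Then no definability assumption is needed and $T$ can be arbitrary (see Theorem \ref{product}).

\begin{maintheorem}\label{thC}
If $B$ is closed in $X$ and $H^i(X,B)=0$ for all $i\le n$, then $H^i(X\x T,\,B\x T)=0$ for all $i\le n$
and every space $T$.
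In particular, if a map $f$ induces an isomorphism in cohomology, then so does $f\x\id_T$, and the product
of two acyclic spaces is acyclic.
\end{maintheorem}

The geometric reason behind Theorem \ref{thA} is that cohomology cannot tell Polish spaces from
analytic ones (see Theorem \ref{model}).

\begin{maintheorem}\label{thD}
For every analytic space $A$ there are a Polish space $X$ and a map $f\colon X\to A$ such that
$f\x\id_T$ induces an isomorphism in cohomology for every space $T$.
\end{maintheorem}

The set theory in Theorem \ref{thB} is due to Debs and Saint Raymond \cite{DS2}, \cite{DS3}, who found
the strength of the assertion that compact-covering maps are inductively perfect.
The idea of using the constructible reals as a dominating family also comes from their work.
Our contribution is a translation, in both directions, between such maps and the cohomology of Polish spaces.
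One direction puts a topology on the set of cochains (\S\ref{cochains}).
The other uses linking numbers in $\R^3$ (\S\ref{realization}) together with Polish models of analytic spaces.
The main tool throughout is a Vietoris--Begle theorem for fiberwise joins (Theorem \ref{join}).

Theorem \ref{thD} extends to all degrees the theorem of Michael and Stone \cite{MS} that analytic spaces
are quotients of the irrationals.
A related phenomenon in degree zero is the high descriptive complexity of connectedness of Polish
spaces \cite{DS4}.

\section{Background: Compact-covering maps}

\subsection{Standard facts}

We identify $H^*$ with sheaf cohomology.
We freely use homotopy invariance, the Mayer--Vietoris sequences, the Leray spectral sequence, and
{\it tautness}: the cohomology of any subspace is the direct limit of the cohomology of its open
neighborhoods (see \cite{Br}).
A zero-dimensional space has no higher cohomology with coefficients in any sheaf, and its nonempty
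closed subsets are retracts.
If $K$ is a zero-dimensional compactum, the group $C(K)$ of maps $K\to\Z$ is free of countable rank.

We identify $2^\N$ with the middle-thirds set in $[0,1]$, the space $\Q$ with the set of eventually zero
sequences, and $\N^\N$, computably, with $2^\N\but\Q$.
We fix a surjection $\phi\colon 2^\N\to[0,1]^\N$.
A map is {\it perfect} if it is closed and has compact fibers.
If $gh$ is perfect and $h$ is onto, then $g$ is perfect.
A subset of $T\x 2^\N$ projects perfectly to $T$ if and only if it is closed.

Let $\Gamma$ be one of three classes of spaces: Polish, absolute $F_{\sigma\delta}$, or coanalytic.
Let $T_\Gamma$ be $\N^\N$, $\Q^\N$ or $K(\Q)$, respectively.
As a subset of $2^\N$, $(2^\N)^\N$ or $K(2^\N)$, the space $T_\Gamma$ is $\Gamma$-complete.
That is, it belongs to $\Gamma$, and every subset of $2^\N$ in $\Gamma$ is a continuous preimage of it
\cite[\S23.A, 27.4, 33.5]{Ke}.

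\begin{lemma}\label{retract}
Every nonempty $T\subset 2^\N$ in $\Gamma$ is homeomorphic to a retract of $2^\N\x T_\Gamma$.
\end{lemma}

\begin{proof}
If $T=g^{-1}(T_\Gamma)$, then the graph of $g|_T$ is closed in $2^\N\x T_\Gamma$.
\end{proof}

\subsection{The theorems of Debs and Saint Raymond}

A map $f\colon Y\to T$ is {\it compact-covering} if every compact subset of $T$ is the image of a compact
subset of $Y$.
It is {\it inductively perfect} if its restriction to some subset of $Y$ is a perfect map onto $T$.
We quote the following results.

\begin{theorem}\label{known}
(a) A compact-covering map is inductively perfect if its domain is Polish
{\rm(Christensen, Saint Raymond; see \cite{Ch}, \cite{Mi})} or if its range is countable
{\rm(Just and Wicke \cite{JW}, Ostrovsky)}.

(b) {\rm\cite{DS2}} All compact-covering maps from Borel spaces onto Polish spaces are inductively perfect
if and only if $\N^\N\cap\LL[a]$ is bounded under eventual domination for every real $a$.

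(c) {\rm\cite{DS3}} All compact-covering maps between absolute $F_{\sigma\delta}$ spaces are inductively
perfect if and only if $\aleph_1^{\LL[a]}<\aleph_1$ for every real $a$.

(d) {\rm\cite{DS3}} All compact-covering maps between coanalytic spaces are inductively perfect if and only if
all analytic games are determined.
\end{theorem}

We need (b) and (c) for coanalytic domains.
This is probably known, but we include a reduction.
Let $\CC(\Gamma)$ assert that every compact-covering map from a coanalytic space onto a space in $\Gamma$
is inductively perfect.

\begin{lemma}\label{reduction}
Suppose that the projection $Y^*\to T$ is inductively perfect whenever it is compact-covering,
$T\subset 2^\N$ is in $\Gamma$, and $Y^*$ is closed in $T\x\Q$.
Then $\CC(\Gamma)$ holds.
\end{lemma}

\begin{proof}
Let $f\colon Y\to S$ be compact-covering, where $Y,S\subset[0,1]^\N$, $Y$ is coanalytic and $S\in\Gamma$.
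Replace $S$ by $\phi^{-1}(S)$, the space $Y$ by $\{(s,w)\mid\phi(w)\in Y,\ f\phi(w)=\phi(s)\}$, and $f$ by
the projection.
The new spaces map perfectly onto the old ones.
So the new map is compact-covering, and if it is inductively perfect, then so is the old one.
Thus we may assume that $S\subset 2^\N$ and $Y\subset S\x 2^\N$.

Choose a map $\kappa\colon 2^\N\x 2^\N\to K(2^\N)$ with $\kappa^{-1}(K(\Q))=Y$, and let
\begin{align*}
T&=\{(s,N)\in S\x K(2^\N)\mid N\text{ meets }\kappa(s,w)\text{ for every }w\in 2^\N\},\\
Y^*&=\{(s,N,q)\in T\x\Q\mid q\in N\}.
\end{align*}
Then $T$ is closed in $S\x K(2^\N)$.
So it is zero-dimensional, belongs to $\Gamma$ and projects perfectly onto $S$.
Also $Y^*$ is closed in $T\x\Q$.

Given a compact $K\subset T$, choose a compact $K'\subset Y$ that covers the image of $K$ in $S$.
The set $Z=\bigcup_{y\in K'}\kappa(y)\subset\Q$ is compact, and $Y^*\cap(K\x Z)$ is a compact set covering $K$.
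By the hypothesis, $Y^*$ therefore contains a closed subset $Y'$ of $T\x 2^\N$ that projects onto $T$.
The image $M$ of $Y'$ in $S\x 2^\N$ is closed, and its fibers $M_s$ are nonempty and lie in $\Q$.
Hence $\{(s,w)\in S\x 2^\N\mid\kappa(s,w)\subset M_s\}$ is closed in $S\x 2^\N$ and lies in $Y$.

It remains to see that this set projects onto $S$.
Suppose that it has no point over $s$.
By compactness there is an $\eps>0$ such that $N=\{q\mid d(q,M_s)\ge\eps\}$ meets every $\kappa(s,w)$.
Then $(s,N)\in T$, so $(s,N,q)\in Y'$ for some $q$.
This $q$ lies in both $N$ and $M_s$, which is impossible.
\end{proof}

Each of the topological statements in Theorem \ref{known}(b,c,d) follows from the corresponding
$\CC(\Gamma)$ and implies the hypothesis of Lemma \ref{reduction}. So we obtain

\begin{corollary}\label{cc}
For the three classes $\Gamma$, the assertion $\CC(\Gamma)$ is equivalent to the set-theoretic condition in
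Theorem \ref{thB}(b), (c) and (d), respectively.
\end{corollary}

\section{Fiberwise joins}

\subsection{\texorpdfstring{$n$}{n}-open maps}

Let us call a map $p\colon P\to A$ {\it $n$-open} if there are subsets $P^0=P,P^1,\dots,P^n$ of $P$ such that
$p(P^n)=A$ and
\[\text{if $k<n$ and $V$ is a neighborhood of $x\in P^{k+1}$, then $p(V\cap P^k)$ is a neighborhood of $p(x)$.}
\tag{2}\]
Thus $0$-open means surjective, and $1$-open means almost open in the usual sense.
Similar iterated conditions occur in the theory of tri-quotient maps \cite{Mi}, \cite{JW} and of descent
maps \cite{RT}, \cite{CH}.
For $n=1$, part (c) below is close to a result of \cite{LY}.

\begin{lemma}\label{open}
(a) Every base change of an $n$-open map is $n$-open. If $n\ge 1$, an $n$-open map is $(n-1)$-open.

(b) Let $p$ be $n$-open, $n\ge 1$, and let $V$ be an open neighborhood of $x\in P^n$.
Then $V\cap p^{-1}(W)\to W$ is $(n-1)$-open for all sufficiently small open neighborhoods $W$ of $p(x)$.

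(c) If $p$ has a section over every compact subset of $A$, then $p$ is $n$-open for all $n$.
\end{lemma}

\begin{proof}[Proof. (a)]
For the base change along $Z\to A$ use the sets $P^k\x_A Z$.
The second assertion holds since $p(P^{k+1})\subset p(P^k)$ by (2).
\end{proof}

\begin{proof}[(b)]
Take $W\subset p(V\cap P^{n-1})$ and use the sets $P^k\cap V\cap p^{-1}(W)$.
\end{proof}

\begin{proof}[(c)]
Let $P^0=P$ and let $P^{k+1}$ consist of all $x\in P$ that satisfy the conclusion of (2) for all $V$.
We prove the following claim by induction on $k$.

{\it If $V\subset P$ is open and $a\notin p(V\cap P^k)$, then there are arbitrarily small compact sets
$K\ni a$ such that no section $\sigma$ over $K$ has $\sigma(a)\in V$.}

For $k=0$ take $K=\{a\}$.
Suppose that $a\notin p(V\cap P^{k+1})$, and let $\eps>0$.
Then $V\cap p^{-1}(a)$ is covered by countably many open sets $V_j$ such that no $p(V_j\cap P^k)$ is
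a neighborhood of $a$.
For all $j,l$ choose a point $a_{jl}\notin p(V_j\cap P^k)$ and, by the induction hypothesis, a compact set
$K_{jl}\ni a_{jl}$ that works for $V_j$, both within $2^{-j-l}\eps$ of $a$.
Then $K=\{a\}\cup\bigcup_{j,l}K_{jl}$ is compact.
If $\sigma$ is a section over $K$ with $\sigma(a)\in V$, then $\sigma(a)\in V_j$ for some $j$.
Hence $\sigma(a_{jl})\in V_j$ for large $l$, contrary to the choice of $K_{jl}$.

The claim with $V=P$ shows that $p(P^k)=A$ for all $k$.
\end{proof}

\subsection{A Vietoris--Begle theorem}

The join $P_0*\dots*P_n$ consists of the formal convex combinations $\sum t_ix_i$, $x_i\in P_i$, where $x_i$ is
omitted if $t_i=0$.
We give it Milnor's topology, the coarsest one in which each $t_i$ is continuous and each $x_i$ is
continuous on $\{t_i>0\}$. It is separable and metrizable.

Given maps $p_i\colon P_i\to A$, the {\it fiberwise join} $J(P_0,\dots,P_n)$ is the closed subspace on which
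the points $p_i(x_i)$ with $t_i>0$ all coincide.
It projects to $A$, and its formation commutes with base change.
If all the $p_i$ equal $p$, we denote it by $J_n(p)$.
For the use of fiberwise joins with closed or locally split maps see \cite{GVZ}.

A map will be called an {\it $n$-equivalence} if it induces an isomorphism on $H^i$ for $i<n$ and
a monomorphism on $H^n$.

\begin{theorem}\label{join}
(a) If $p_0,\dots,p_n$ are $n$-open, then $f\colon J(P_0,\dots,P_n)\to A$ is an $n$-equivalence.

(b) If $p\colon P\to A$ is a perfect surjection, then $J_n(p)\to A$ is an $n$-equivalence.
\end{theorem}

\begin{proof}[Proof. (a)]
For $n=0$ this says that a surjection is injective on $H^0$.
Let $n\ge 1$ and assume the assertion for $n-1$, over all bases.
We first prove:

($*$) {\it If $p_1,\dots,p_n$ are $(n-1)$-open and $p_0$ is arbitrary, then the restriction from
$J=J(P_0,\dots,P_n)$ to $J'=J(P_1,\dots,P_n)$ is injective on $H^q$ for $q<n$.}

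Cover $J$ by $U=\{t_0>0\}$ and $U'=\{t_0<1\}$, which deformation retract onto $P_0$ and $J'$.
Up to homotopy equivalence, the inclusion $U\cap U'\subset U$ is the projection $P_0\x_A J'\to P_0$.
This is an $(n-1)$-equivalence by Lemma \ref{open}(a) and the induction hypothesis.
Hence $H^q(J,U')\simeq H^q(U,\,U\cap U')=0$ for $q<n$, and ($*$) follows.

By the Leray spectral sequence it suffices to show that $f_*\Z=\Z$ and $R^qf_*\Z=0$ for $0<q<n$.
So let $O$ be an open neighborhood of $a\in A$, and let $c\in H^q(f^{-1}(O))$, where $q<n$.
We must show that $c$ becomes constant (if $q=0$) or zero (if $q>0$) over a smaller neighborhood of $a$.

Choose points $x_i\in P_i^n$ over $a$. They span a simplex in $f^{-1}(a)$.
After subtracting a constant if $q=0$, the class $c$ vanishes on this simplex, and by tautness on
a neighborhood of it.
By the compactness of the simplex, this neighborhood contains $J(V_0,\dots,V_n)$ for some open neighborhoods
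$V_i$ of the $x_i$.
By Lemma \ref{open}, there is an open $W\subset O$ containing $a$ over which all the maps $P_i\to A$ and
$V_i\to A$ are $(n-1)$-open.

Restrict everything over $W$, and pass from $J(P_0,\dots,P_n)$ to $J(V_0,\dots,V_n)$ by replacing one factor
at a time.
Each step is injective on $H^q$, since by ($*$) even omitting that factor is injective on $H^q$.
Thus $c$ vanishes on $f^{-1}(W)$.
\end{proof}

\begin{proof}[(b)]
The space $J_n(p)$ is a continuous image over $A$ of $\Delta^n\x(P\x_A\dots\x_A P)$, so its projection is perfect.
Hence the stalks of the Leray sheaves are the cohomology groups of the fibers.
By (a) for a one-point base, the fibers have no reduced cohomology in degrees $<n$.
\end{proof}

\subsection{Polish models of analytic spaces}\label{polish}

Let $A$ be an analytic subset of a complete space $M$.
By a {\it scheme} for $A$ we mean a family of closed, possibly empty, sets $D_s\subset M$, $s\in\N^{<\N}$,
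such that $D_\varnothing=M$,
\[D_s\subset\Int D_r\ \text{ and }\ \diam D_s\le 2^{-|s|}\ \text{ if $s$ properly extends $r$},
\qquad A=\bigcup_{y\in\N^\N}\bigcap_k D_{y|k}.\]

A scheme always exists.
Indeed, $A$ is the projection of the complement of an open set $\bigcup_l O_l\x[u_l]\subset M\x\N^\N$, where
$[u]$ is the set of extensions of $u$.
Fix a countable family of closed sets whose interiors form a base of $M$, and let natural numbers code pairs
$(F,m)$, where $F$ is in the family and $m\in\N$.
For $s=((F_1,m_1),\dots,(F_k,m_k))$ put $D_s=F_k$, provided that the following hold for each $j\le k$
(with $F_0=M$): $F_j\subset\Int F_{j-1}$; $\diam F_j\le 2^{-j}$; and no $l\le j$ satisfies both
$F_j\subset O_l$ and $u_l\subset(m_1,\dots,m_j)$.
Otherwise put $D_s=\varnothing$.
If $A\subset\R^3$ is lightface $\Sigma^1_1$, this yields a computable scheme of rational boxes.

The next lemma iterates the idea of Michael and Stone \cite{MS}.
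A path through the scheme is allowed to start over $n$ times, but it must stay near the places it has visited.

\begin{lemma}\label{restart}
For every analytic $A$ and every $n$ there is an $n$-open map $p\colon P\to A$, where $P$ is a closed subset
of the Baire space.
\end{lemma}

\begin{proof}
Fix a scheme for $A$.
Consider the sequences $z\in(\N\cup\{\star\})^\N$ with at most $n$ stars.
Thus $z=s_1\star\dots\star s_m\star y$, where $m\le n$, $s_i\in\N^{<\N}$ and $y\in\N^\N$.
By a {\it segment} of $z$ we mean a finite initial segment of one of $s_1,\dots,s_m,y$.
Let $P$ consist of those $z$ for which $D_s\cap D_r\ne\varnothing$ for all segments $s,r$ of $z$.
A failure of these conditions is visible on a finite part of $z$, so $P$ is closed.

For $z\in P$ let $p(z)\in A$ be the unique point of $\bigcap_k D_{y|k}$.
Then $p(z)\in D_s$ for every segment $s$ of $z$, since $D_s$ is closed and meets each $D_{y|k}$.
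The map $p$ is continuous, since $y|k$ is a segment of every $z'$ close to $z$.

For $1\le k\le n$ let $P^k$ consist of those $z\in P$ that have at most $n-k$ stars and satisfy
$p(z)\in\Int D_s$ for all segments $s$ of $z$.
The elements of $P$ without stars lie in $P^n$ and cover $A$.

Let $z\in P^{k+1}$, and let $u$ be a finite initial part of $z$ that includes all its stars.
The word $u$ has finitely many segments $s$, so $W=A\cap\bigcap_s\Int D_s$ is a neighborhood of $p(z)$.
Given $a\in W$, choose $y'\in\N^\N$ with $a\in\bigcap_j D_{y'|j}$.
Then $u\star y'$ lies in $P^k$, begins with $u$, and is sent to $a$.
This proves (2).
\end{proof}

\begin{theorem}\label{model}
Let $A$ be an analytic space.

(a) For each $n$ there are a $G_\delta$ set $X\subset\R^{2n+1}$ of dimension $\le n$ and a map $f\colon X\to A$
such that $f\x\id_T$ is an $n$-equivalence for every $T$.
If $A\subset\R^3$ is lightface $\Sigma^1_1$, then $X$ can be chosen lightface $\Pi^0_2$.

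(b) There are a Polish space $X$ and a map $f\colon X\to A$ such that $f\x\id_T$ is a cohomology isomorphism
for every $T$.
\end{theorem}

\begin{proof}[Proof. (a)]
Let $X=J_n(p)$, where $p\colon P\to A$ is given by Lemma \ref{restart}.
Since $X\x T=J_n(p\x\id_T)$, the assertion on $f\x\id_T$ follows from Theorem \ref{join}(a).

Embed $P\subset\N^\N\subset 2^\N\subset[0,1]$.
The join of $n+1$ copies of $[0,1]$ is a $(2n+1)$-simplex.
It contains the join of $n+1$ Cantor sets, which is $n$-dimensional.
A point $\sum t_iz_i$ of the simplex lies in $X$ if and only if two conditions hold:
\begin{enumerate}
\item[(i)] each $z_i$ with $t_i>0$ belongs to the Baire space;
\item[(ii)] none of these $z_i$ has more than $n$ stars, and $D_s\cap D_r\ne\varnothing$ whenever $s$ and $r$ are
segments of these $z_i$ (of the same one or of different ones).
\end{enumerate}
Condition (i) is $\Pi^0_2$.
Condition (ii) is closed relative to (i), and effectively so if the scheme is computable.
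\end{proof}

\begin{proof}[(b)]
Let $p$ be the disjoint union of the maps of Lemma \ref{restart} over all $n$. It is $n$-open for every $n$.
Each $J_n(p)$ is Polish, as in (a), and is closed in $J_{n+1}(p)$.
Hence the mapping telescope $X=\bigcup_n J_n(p)\x[n,n+1]$ is locally Polish, and so Polish.
For each $i$ the tower $H^i(J_n(p)\x T)$ stabilizes to $H^i(A\x T)$.
So $H^i(X\x T)\simeq H^i(A\x T)$ by Milnor's exact sequence.
\end{proof}

\section{Continuous families of cochains}\label{cochains}

In this section we fix $n\ge 0$ and a closed subset $B$ of a space $X$.
We write $h^i(T)=H^i(X\x T,\,B\x T)$.

\subsection{A topology on cochains}

Embed $X$ in $[0,1]^\N$, and let $p\colon P\to X$ be the restriction of $\phi$ to $P=\phi^{-1}(X)$.
It is a perfect surjection.
The sets $U_i=\{t_i>0\}$ cover $J=J_{n+1}(p)$.
An intersection of $k+1$ of them deformation retracts, over $X$, onto the fiber product of $k+1$ copies of $P$.
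Let $P_k$ be the disjoint union of these fiber products, taken over all such intersections, and let
$P_{-1}=\varnothing$.
The spaces $P_k$ are zero-dimensional, and they are Polish or $\sigma$-compact if $X$ is.

Let $C^k(T)$ be the group of maps $P_k\x T\to\Z$ that vanish on $B_k\x T$, where $B_k\subset P_k$ is the part
lying over $B$.
Let $\delta\colon C^k(T)\to C^{k+1}(T)$ be the alternating sum of the pullbacks along the projections
$P_{k+1}\to P_k$.
We abbreviate $C^k(pt)$ to $C^k$.

\begin{lemma}\label{complex}
For zero-dimensional $T$ there is a natural isomorphism $h^n(T)\simeq H^n(C^*(T))$.
\end{lemma}

\begin{proof}
Let $J_B\subset J$ be the part over $B$.
By Theorem \ref{join}(b) and the five lemma, $h^n(T)\simeq H^n(J\x T,\,J_B\x T)$.
The intersections of the sets $U_i\x T$ cut out pairs that are homotopy equivalent to zero-dimensional
closed pairs. These have no higher cohomology, so Leray's theorem on acyclic covers applies.
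\end{proof}

Let $O_0,O_1,\dots$ be a base of $P_{n-1}$ consisting of nonempty open sets.
A {\it code} is a sequence $\beta\in(\Z\cup\{\bot\})^\N$ with the following two properties.
First, the sets $O_j$ with $\beta_j\ne\bot$ cover $P_{n-1}$.
Second, there is a cochain $b_\beta\in C^{n-1}$ that equals $\beta_j$ on each of these $O_j$.
Let $\E$ be the set of codes, topologized as a subspace of a product of discrete spaces.
(If $P_{n-1}=\varnothing$, let $\E$ be a point.)

\begin{lemma}\label{codes}
(a) The function $(x,\beta)\mapsto b_\beta(x)$ belongs to $C^{n-1}(\E)$.

(b) If $K$ is compact and $b\in C^{n-1}(K)$, there is a map $\beta\colon K\to\E$ such that
$b_{\beta(t)}=b(\cdot,t)$ for all $t\in K$. In particular, every cochain has a code.

(c) $\E$ is coanalytic if $X$ is Polish, and Polish if $X$ is $\sigma$-compact.
\end{lemma}

\begin{proof}
Part (a) is clear.

For (b), if $b(\cdot,t')$ is constant on $O_j$ for every $t'\in K$, let $\beta(t)_j$ be the value of
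$b(\cdot,t)$ on $O_j$. Otherwise let $\beta(t)_j=\bot$ for all $t$.
The sets $O_j$ of the first kind cover $P_{n-1}$ because $K$ is compact.

For (c), the sequences that violate the first property of a code form the projection of a closed subset of
$P_{n-1}\x(\Z\cup\{\bot\})^\N$.
This projection is analytic in the first case and $F_\sigma$ in the second.
Given the first property, the second is a closed condition.
\end{proof}

\subsection{Compact parameter spaces}

A sequence of cochains is {\it locally finite} if every point has a neighborhood on which all but finitely
many of them vanish.
The following lemma is a form of the open mapping theorem.

\begin{lemma}\label{baire}
Suppose that $H^n(X,B)=0$.

(a) For every locally finite sequence of cocycles $c_i\in C^n$ there is a locally finite sequence
$b_i\in C^{n-1}$ with $\delta b_i=c_i$.

(b) $h^n(K)=0$ for every zero-dimensional compactum $K$.
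\end{lemma}

\begin{proof}[Proof. (a)]
For each $a\in\Z^\N$ the sum $c^a=\sum a_ic_i$ is a cocycle.
Choose a code $\beta(a)$ with $\delta b_{\beta(a)}=c^a$.
There is an $a^*\in\Z^\N$ such that all the sets
\[A_k=\{a\mid\beta(a)_j=\beta(a^*)_j\text{ for all }j<k\}\]
are non-meager, for otherwise countably many meager sets would cover $\Z^\N$.
So $A_k$ is dense in a cylinder obtained by fixing the first $m_k$ coordinates.
We may assume that $0=m_0<m_1<\dots$.

For $m_k\le i<m_{k+1}$ choose $a,a'\in A_k$ such that $u^i=a-a'$ satisfies $u^i_l=0$ for $l<i$ and $u^i_i=1$.
Put $d_i=b_{\beta(a)}-b_{\beta(a')}$.
Then $\delta d_i=c^{u^i}$, and $d_i$ vanishes on every $O_j$ with $j<k$ and $\beta(a^*)_j\ne\bot$.
Hence the sequence $(d_i)$ is locally finite.

The matrix $(u^i_l)$ is upper unitriangular, so it has an upper unitriangular integer inverse $(\lambda_{il})$.
The cochains $b_i=\sum_{l\ge i}\lambda_{il}d_l$ form a locally finite sequence, and $\delta b_i=c_i$.
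\end{proof}

\begin{proof}[(b)]
An element of $C^k(K)$ is a locally constant function $P_k\to C(K)$ that vanishes on $B_k$.
A basis of $C(K)$ identifies it with a locally finite sequence in $C^k$.
Now apply (a) and Lemma \ref{complex}.
\end{proof}

\subsection{Vanishing in a range of degrees}

\begin{theorem}\label{product}
If $H^i(X,B)=0$ for all $i\le n$, then $h^i(T)=0$ for all $i\le n$ and all $T$.
\end{theorem}

\begin{proof}
By induction on $n$ we may assume that $h^i$ vanishes on all spaces for $i<n$.
Then, by the Mayer--Vietoris sequence, a class in $h^n(T)$ is zero if it vanishes on each member of
a finite open cover of $T$.

Let $g\colon E\to T$ be $(n+1)$-open or a perfect surjection.
We claim that $g^*\colon h^n(T)\to h^n(E)$ is injective.
By Theorem \ref{join}, applied to $\id_X\x g$ and $\id_B\x g$, and by the five lemma,
$h^n(T)\simeq h^n(J_{n+1}(g))$.
On each of the open sets $\{t_i>0\}$ the projection $J_{n+1}(g)\to T$ factors through $g$.
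So a class in $\ker g^*$ vanishes on these sets, and the claim follows.

Every $T$ is a perfect image of a zero-dimensional space, so we may assume that $T$ is zero-dimensional.
Given a cocycle $c\in C^n(T)$, let
\[E=\{(t,\beta)\in T\x\E\mid\delta b_\beta=c(\cdot,t)\}\]
and let $g\colon E\to T$ be the projection.
By Lemma \ref{codes}(a), $g^*c$ is a coboundary.
By Lemmas \ref{baire}(b) and \ref{codes}(b), $g$ has a section over every compact subset of $T$.
So $g$ is $(n+1)$-open by Lemma \ref{open}(c), and the class of $c$ is zero.
\end{proof}

The remaining assertions of Theorem \ref{thC} follow by taking $X$ to be the mapping cylinder of $f$,
topologized as a subspace of the join, and $B$ to be the domain of $f$.

\subsection{Vanishing in one degree}

If the lower groups do not vanish, an $(n+1)$-open map no longer suffices, and we need a perfect one.

\begin{theorem}\label{single}
Let $H^n(X,B)=0$ and let $T$ be zero-dimensional. Then $h^n(T)=0$ in each of the following cases:

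(a) $T$ is countable;

(b) $X$ is Polish, $T\in\Gamma$, and $\CC(\Gamma)$ holds;

(c) $X$ is Polish, and $\CC(\Gamma)$ holds for the class $\Gamma$ of coanalytic spaces;

(d) $X$ is $\sigma$-compact.
\end{theorem}

\begin{proof}
Let $T\subset 2^\N$ be nonempty.
Call a family $c_s\in C^k$, $s\in 2^{<\N}$, {\it null at} $t\in 2^\N$ if for each $x\in P_k$ there are
a neighborhood $U$ of $x$ and an $m$ such that $c_s|_U=0$ for all $s$ extending $t|m$.
If the family is null at each $t\in T$, then its {\it sum} $(x,t)\mapsto\sum_m c_{t|m}(x)$ belongs to $C^k(T)$.

Every cocycle $c\in C^n(T)$ is the sum of such a family of cocycles.
Indeed, choose a point $t_s\in[s]\cap T$ whenever this set is nonempty.
Put $c_\varnothing=c(\cdot,t_\varnothing)$ and $c_s=c(\cdot,t_s)-c(\cdot,t_{s'})$, where $s'$ is $s$ without its
last term. Put $c_s=0$ if $[s]\cap T=\varnothing$.
It suffices to find a family $b_s\in C^{n-1}$, null at each $t\in T$, with $\delta b_s=c_s$.

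The points $t$ at which $(c_s)$ is not null form the projection of a closed subset of $P_n\x 2^\N$.
In cases (c) and (d) we enlarge $T$ to the complement of this projection.
Then $T$ is coanalytic in case (c), which is thereby reduced to (b), and Polish in case (d).

Let $\hat T=T\cup 2^{<\N}$, a subspace of the usual compactification $2^\N\cup 2^{<\N}$ of the discrete
binary tree.
It is countable, or belongs to $\Gamma$, if $T$ does.
Define $\hat c(\cdot,s)=c_s$ for $s\in 2^{<\N}$ and $\hat c(\cdot,t)=0$ for $t\in T$.
Since the family is null at each point of $T$, we have $\hat c\in C^n(\hat T)$. Let
\[E=\{(z,\beta)\in\hat T\x\E\mid\delta b_\beta=\hat c(\cdot,z),\text{ and }b_\beta=0\text{ if }z\in T\}.\]
This is a $G_\delta$ subset of $\hat T\x\E$.
By Lemma \ref{codes}(c), it is coanalytic in case (b) and Polish in case (d).

The projection $g\colon E\to\hat T$ is compact-covering.
Indeed, let $K\subset\hat T$ be compact.
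Every neighborhood of the compact set $K\cap T$ contains all but finitely many points of $K$.
So the cocycles $c_s$, $s\in K\but T$, form a locally finite sequence.
Lemma \ref{baire}(a) gives a locally finite sequence of primitives.
Extended by zero over $K\cap T$, it becomes an element of $C^{n-1}(K)$.
Now Lemma \ref{codes}(b) yields a section of $g$ over $K$.

By Theorem \ref{known}(a) or by $\CC(\Gamma)$, there is an $E'\subset E$ that $g$ maps perfectly onto $\hat T$.
For each $s\in 2^{<\N}$ pick a point $(s,\beta)\in E'$ and put $b_s=b_\beta$. Then $\delta b_s=c_s$.

Let $x\in P_{n-1}$ and $t\in T$, and let $E'_t$ be the fiber of $E'$ over $t$, which is compact.
The evaluation map $P_{n-1}\x E'\to\Z$ vanishes on $\{x\}\x E'_t$, and hence on $U\x O$ for some
neighborhoods $U$ of $x$ and $O$ of $E'_t$.
Since $g|_{E'}$ is closed, $O$ contains the preimage of a neighborhood of $t$.
Thus $(b_s)$ is null at $t$.
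\end{proof}

\begin{remark}
If $X$ is given as a countable union of compacta, then the codes of cochains in each degree form a Polish
space, and the equations $\delta c=0$ and $\delta b=c$ are closed conditions.
So ``$H^n(X)=0$'' is a $\Pi^1_2$ statement, which is absolute by Shoenfield's theorem.
Together with Theorem \ref{single}(d), this shows that Theorems \ref{thA} and \ref{thB} have no counterparts for
$\sigma$-compact $X$.
\end{remark}

\section{From compact-covering maps to cohomology}\label{realization}

\subsection{Rays in \texorpdfstring{$\R^3$}{R3}}

Let $T\subset 2^\N$ and $Y\subset T\x 2^\N$, and let $f\colon Y\to T$ be the projection.
Regarding $2^\N$ as a subset of $[0,1]$, put
\[R=\{(t,0,0)\mid t\in T\}\cup\{(t,r,rw)\mid (t,w)\in Y,\ r>0\},\qquad A_f=\R^3\but R.\]
Thus $R\cup\{\infty\}$ is a mapping cone of $f$.
If $T$ and $Y$ are coanalytic, then $A_f$ is analytic.
If they are lightface $\Pi^1_1$, then $A_f$ is lightface $\Sigma^1_1$.

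\begin{theorem}\label{rays}
(a) If $f$ is compact-covering, then $H^2(A_f)=0$.

(b) If $S\subset T$ and $H^2(A_f\x S)=0$, then $f^{-1}(S)\to S$ is inductively perfect.
In particular, if $H^2(A_f)=0$, then $f$ is onto.
\end{theorem}

\begin{proof}[Proof. (a)]
Let $F\subset R$ be closed in $\R^3$.
By tautness it suffices to find a compactum $G\subset S^3$ such that
$F\cup\{\infty\}\subset G\subset R\cup\{\infty\}$ and $H^2(S^3\but G)=0$.

Let $F_0$ and $F_1$ be the parts of $F$ where the second coordinate is $\le 1$ and $\ge 1$, respectively.
The first coordinates of the points of $F_0$ form a compact set $K\subset T$.
Identify $Y$ with the slice of $R$ at $r=1$, and choose a compact $K'\subset Y$ with $F_0\cap F_1\subset K'$ and
$f(K')=K$.
The maps $e_\lambda(t,u,v)=(t,\lambda u,\lambda v)$, $\lambda\ge 0$, send $R$ into itself. Let
\[G_0=\bigcup_{0\le\lambda\le 1}e_\lambda(F_0\cup K'),\qquad
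G_1=\{\infty\}\cup\bigcup_{\lambda\ge 1}e_\lambda(F_1\cup K'),\qquad G=G_0\cup G_1.\]
These sets are compact, and $G_0\cap G_1=K'$.
Moreover, $G_0$ deformation retracts onto a copy of $K$, and $G_1$ is contractible.

Since $f^*\colon C(K)\to C(K')$ is injective, the Mayer--Vietoris sequence gives $\tilde H^0(G)=0$ and
$H^1(G)\simeq C(K')/f^*C(K)$.
The latter group embeds in $C(K'\x_K K')$ by means of the difference of the two pullbacks, so it is free.
By the Alexander duality, $H_2(S^3\but G)=0$ and $H_1(S^3\but G)$ is free.
Hence $H^2(S^3\but G)=0$ by the universal coefficient formula.
\end{proof}

\begin{proof}[(b)]
Let $N=\{(a,t)\in\R^3\x S\mid a\ne(t,0,0)\}$, and let $\gamma\colon N\to S^2$ send $(a,t)$ to the direction
of $a-(t,0,0)$.
The pullback under $\gamma$ of the generator of $H^2(S^2)$ vanishes on $A_f\x S$.
By tautness it vanishes on an open set $O$ with $A_f\x S\subset O\subset N$.
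The complement $F$ of $O$ in $\R^3\x S$ is closed, and its fibers $F_t$ lie in $R$.
So $Y'=\{(t,w)\in S\x 2^\N\mid(t,1,w)\in F_t\}$ is closed in $S\x 2^\N$ and lies in $Y$.

Suppose that $Y'$ has no point over some $t\in S$.
Then $F_t$ misses $\{t\}\x\{1\}\x[0,1]$.
Hence it misses $[t_-,t_+]\x\{1\}\x[0,1]$ for some $t_-<t<t_+$, which we may choose outside the Cantor set.
The boundary $\Sigma$ of the box $[t_-,t_+]\x[-1,1]\x[-2,2]$ meets $R$ only within this rectangle.
So $\Sigma\x\{t\}\subset O$.
But $\gamma$ has degree $\pm1$ on $\Sigma\x\{t\}$, which is a contradiction.

Thus $Y'$ projects perfectly onto $S$.
The last assertion is the case of a one-point $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}\label{proofA}

By G\"odel's theorem, $\N^\N\cap\LL$ is a lightface $\Sigma^1_2$ set (see \cite[Chapter 25]{Je}).
So it is the projection of a lightface $\Pi^1_1$ set $\Pi\subset\N^\N\x\N^\N$.
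Let $T=\N^\N$ and
\[Y=\{(x,(g,v))\mid (g,v)\in\Pi\text{ and }x(i)\le g(i)\text{ for all }i\}.\]
Using a computable pairing, we regard $Y$ as a $\Pi^1_1$ subset of $T\x 2^\N$.

Suppose that every $x\in\N^\N$ is majorized by a constructible function.
Then every compact $K\subset T$ is majorized by a single constructible $g$.
Hence $K\x\{(g,v)\}\subset Y$ for a suitable $v$, and the projection $f\colon Y\to T$ is compact-covering.
In the opposite case $f$ is not onto.
By Theorem \ref{rays}, $H^2(A_f)=0$ in the first case and $H^2(A_f)\ne 0$ in the second.

Theorem \ref{model}(a) with $n=3$ yields a lightface $\Pi^0_2$ set $X\subset\R^7$ of dimension $\le 3$ with
$H^2(X)\simeq H^2(A_f)$.
Its code is computed from the formula defining $\Pi$, so it does not depend on the model of ZFC. \qed

\begin{example}
For this space $X$, ZFC proves that $H^2(X\x\N^\N)\ne 0$.
Otherwise, by Theorems \ref{model}(a) and \ref{rays}(b), some closed subset of $T\x 2^\N$ would lie in $Y$ and
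project onto $T$.
This is a $\Pi^1_1$ property of a code of the closed set, so it would persist after adding a Cohen real.
But in that extension $f$ is not onto.
Thus in $\LL$ the space $X$ is an explicit counterexample to $\Ku(\N^\N)$.
\end{example}

\begin{example}
Without a definability assumption the implication in $\Ku(\N^\N)$ is false in ZFC.
Let $D\subset\N^\N$ be a Bernstein set and let $Y=\{(x,g)\mid x\le g,\ g\in D\}$.
The projection $f\colon Y\to\N^\N$ is compact-covering, since $D$ meets each perfect set $\{g\mid g\ge x\}$.
It is not inductively perfect, since $D$ has no uncountable analytic subset.
So $H^2(A_f)=0$ and $H^2(A_f\x\N^\N)\ne 0$.
\end{example}

\subsection{Proof of Theorem \ref{thB}}\label{proofB}

Part (a) is a case of Theorem \ref{single}(a).
By Corollary \ref{cc}, for the other parts we have to show that $\Ku(T_\Gamma)$ is equivalent to $\CC(\Gamma)$.
Theorem \ref{single}(b) shows that $\CC(\Gamma)$ implies $\Ku(T_\Gamma)$, and Theorem \ref{single}(c) gives
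the last sentence of (d).

Conversely, assume $\Ku(T_\Gamma)$ for $n=2$ and for $G_\delta$ subsets of $\R^7$.
Let $T\subset 2^\N$ be a nonempty set in $\Gamma$, let $Y$ be closed in $T\x\Q$, and suppose that
the projection $f\colon Y\to T$ is compact-covering.
Apply Theorem \ref{model}(a) with $n=3$ to the analytic set $A_f$.
We get a $G_\delta$ set $X\subset\R^7$ with $H^2(X\x S)\simeq H^2(A_f\x S)$ for all $S$.

By Theorem \ref{rays}(a), $H^2(X)=0$.
So $H^2(X\x T_\Gamma)=0$ by the assumption.
Lemma \ref{baire}(b), applied to the space $X\x T_\Gamma$, gives $H^2(X\x T_\Gamma\x 2^\N)=0$.
Then $H^2(X\x T)=0$ by Lemma \ref{retract}.
Hence $H^2(A_f\x T)=0$, and $f$ is inductively perfect by Theorem \ref{rays}(b).
Now $\CC(\Gamma)$ follows from Lemma \ref{reduction}. \qed

\section{Discussion}

Topologizing the indexing set removes the set-theoretic difficulties from the construction of the spectral
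sequence (1), but not from the groups to which it converges.
For $\sigma$-compact spaces, the vanishing of a cohomology group is absolute and persists under
multiplication by a zero-dimensional space.
For Polish spaces it is not absolute, and its persistence is a large cardinal axiom.

We leave the following questions open.
\begin{enumerate}
\item Can $H^2$ be replaced by $H^1$ in Theorems \ref{thA} and \ref{thB}?
For Theorem \ref{thB} this would require disconnected spaces, by Theorem \ref{thC}.

\item What is the least dimension of a Euclidean space that contains a $G_\delta$ set as in Theorem \ref{thA}?

\item For the space $X$ of Theorem \ref{thA}, which individual terms $\Lim^pH^q(K)$ of (1) depend on the model?

\item Is every analytic space strong shape equivalent to a Polish space?
Are strong shape equivalences of separable metrizable spaces closed under products?
These would be non-abelian versions of Theorems \ref{thD} and \ref{thC}.

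\item Does Theorem \ref{thC} hold for non-separable metrizable spaces?
Separability is used in Lemmas \ref{open}(c) and \ref{baire}, and in the definition of the space of codes.
\end{enumerate}

\end{document}
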